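\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\divv}{div}

\title{On the optimal range of maximal regularity for superquadratic Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that bounded solutions of $\partial_t u-\Delta u+h|Du|^\gamma=f$, $\gamma>2$, enjoy interior maximal $L^q$-regularity, $1<q<\infty$, if and only if $q\ge q_0=(N+2)/\gamma'$. The estimate involves $f$ only through its norm, even at $q=q_0$, and we find its optimal rate of growth, which is $\|f\|_{L^{q_0}}^{N+1}$ at the endpoint. Below $q_0$ we determine the optimal Sobolev and H\"older exponents: regularity persists down to $q=1+N/\gamma'$, and no further. The proofs combine a barrier that absorbs the right-hand side with a stopping time argument on intrinsic cylinders.
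\end{abstract}

\section{Introduction}

This paper deals with interior estimates for the viscous Hamilton-Jacobi (HJ) equation
\begin{equation}\label{hj}
\partial_t u-\Delta u+h(x,t)|Du|^\gamma=f(x,t)\qquad\text{in } Q=\Omega\times(0,T),
\end{equation}
where $\Omega\subset\R^N$ is a bounded domain, $N\ge1$, $\gamma>2$, and $f\in L^q(Q)$ has no prescribed sign. (The backward equation of optimal control is obtained by reversing time.) We ask for which $p$ the quantity
\[
\Nc_p(u;Q')=\|\partial_t u\|_{L^p(Q')}+\|D^2u\|_{L^p(Q')}+\||Du|^\gamma\|_{L^p(Q')},\qquad Q'\Subset Q,
\]
is controlled by $\|f\|_{L^q(Q)}$ and $\|u\|_{L^\infty(Q)}$, and we answer this for all $1\le q<\infty$ and $1<p<\infty$. The case $p=q$ is known as maximal $L^q$-regularity. The answer involves two exponents,
\[
q_0=\frac{N+2}{\gamma'}\qquad\text{and}\qquad q_*=1+\frac N{\gamma'}<q_0,\qquad\text{where }\gamma'=\frac\gamma{\gamma-1}.
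\]

The problem goes back to a conjecture of P.-L. Lions for the stationary equation. There, maximal regularity holds for $q>N/\gamma'$ \cite{CG4,CV}. At $q=N/\gamma'$ a bound on the norm of $f$ is not enough \cite{CG4}, and the estimate is recovered by assuming uniform integrability \cite{Kong}. For \eqref{hj}, Cirant and Goffi \cite{CGpar} treated exponents above $(N+2)(\gamma-1)/2$. Cirant \cite{C} reached all $q>q_0$, and proved a H\"older estimate at $q=q_0$ for $f$ in a uniformly integrable subset of $L^{q_0}$. Recently, Kong and Zeng \cite{KZ} obtained interior maximal regularity at $q=q_0$, for $h\equiv1$ on the torus of dimension $N\ge2$, again under uniform integrability. The last two results are proved by blow-up, and give no information on the size of the constants. The range $q<q_0$ is left open in \cite{C}, where it is conjectured that maximal regularity fails there, and it is suggested that $L^\infty$ bounds might fail too. H\"older estimates in this range are known when $f$ is bounded from below \cite{CSil,SV}.

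\smallskip
Our standing assumptions are those of \cite{C}:
\[
\gamma>2,\qquad h\in C(\overline Q),\qquad 0<h_0\le h\le h_1.
\]
In the next two statements, $Q'\Subset Q$, and $u\in W^{2,1}_q(Q)$ solves \eqref{hj} almost everywhere, with
\begin{equation}\label{MK}
\|u\|_{L^\infty(Q)}\le M,\qquad \|f\|_{L^q(Q)}\le K,\qquad M,K>0.
\end{equation}

\begin{theorem}\label{maxreg}
Let $q_0\le q<\infty$ and $\vartheta=\frac{q_0-q_*}{q-q_*}\in(0,1]$. There is $C$, depending only on $N,\gamma,q,h,Q,Q'$, such that
\begin{equation}\label{main}
\Nc_q(u;Q')\le C\left(1+M^\gamma+K+K^{1+N\vartheta}M^{N(1-\vartheta)/q}\right).
\end{equation}
In particular, $\Nc_{q_0}(u;Q')\le C(1+M^\gamma+K^{N+1})$ when $q=q_0$.
\end{theorem}

Thus the uniform integrability required in \cite{C,KZ} can be dropped, in contrast with the stationary case. Below $q_0$ there is a loss of integrability, measured by
\[
p(q)=\min\{q,\ q-N(q_0-q)\},\qquad\text{so that}\quad p(q_*)=1+\frac N\gamma .
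\]

\begin{theorem}\label{below}
(i) Let either $q_*<q<q_0$ and $p=p(q)$, or $q=q_*$ and $1<p<p(q_*)$. There is $C$, depending only on $N,\gamma,q,p,h,Q,Q'$, such that
\[
\Nc_p(u;Q')\le C\left(1+M^\gamma+K^{(N+1)q/p}\right).
\]
(ii) Let $q_*<q\le q_0$. There is $C$, depending only on $M,K,N,\gamma,q,h,Q,Q'$, such that in $Q'$
\[
|u(x,t)-u(y,s)|\le C\left(|x-y|^\alpha+|t-s|^\beta\right),\qquad
\alpha=\frac{\gamma(q-q_*)}{1+\gamma(q-q_*)},\quad \beta=\frac{q-q_*}{1+q-q_*}.
\]
\end{theorem}

These results are optimal, in the following sense.

\begin{theorem}\label{sharp}
Let $h\equiv1$, let $Q'\Subset Q$ be open and nonempty, $1\le q<\infty$ and $1<p<\infty$.
\begin{itemize}
\item[(i)] Assume that $q<q_*$, or that $q=q_*$ and $p\ge p(q_*)$, or that $q>q_*$ and $p>p(q)$. Then, for some $M,K$, $\Nc_p(u;Q')$ is unbounded among classical solutions satisfying \eqref{MK}. In particular, maximal $L^q$-regularity fails for every $1<q<q_0$.
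\item[(ii)] Let $q\ge q_0$. There is $c>0$ such that for every $M>0$ and all $K$ large enough (depending on $M$), some classical solution satisfies \eqref{MK} and
$\||Du|^\gamma\|_{L^q(Q')}\ge cK^{1+N\vartheta}M^{N(1-\vartheta)/q}$.
\item[(iii)] Neither $\alpha$ nor $\beta$ can be increased in Theorem \ref{below}. If $q\le q_*$, then \eqref{MK} does not in general imply any modulus of continuity in $Q'$.
\end{itemize}
\end{theorem}

We also show that the $L^\infty$ bound in terms of $\|f\|_{L^q}$ and the boundary values holds exactly for $q\ge q_*$ (Remark \ref{linfty}), and that \eqref{main} must depend both on $M$ and on the modulus of continuity of $h$ (Remark \ref{needed}). We do not treat variable diffusions or Sobolev estimates up to the boundary, and we make no claim of optimality for $D^2u$ taken alone.

Section \ref{sec:osc} contains the basic estimate at unit scale. It is iterated in Section \ref{sec:hol} to get H\"older regularity, and it is used in Section \ref{sec:level} to bound the level sets of $|Du|$. Theorem \ref{sharp} is proved in Section \ref{sec:ex}, and the Sobolev estimates in Section \ref{sec:max}. Two standard tools are recalled in Appendix \ref{app}.

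\medskip
\textbf{Strategy of the proofs.} Where $|Du|$ has size $\lambda$, information travels with speed $\lambda^{\gamma-1}$. We therefore work on cylinders of radius $R$ and height $R\lambda^{1-\gamma}$, on which the expected oscillation of $u$ is $\lambda R$. The main observation is that the large values of $f$ are negligible on such a cylinder as soon as
\[
\iint_{\{|f|\ge\delta\lambda^\gamma\}}|f|^{q_*}\le\delta\lambda R,
\]
with $\delta$ small. This follows from a barrier (Lemma \ref{barrier}), built by letting each dyadic level of $f$ diffuse for its own amount of time. The barrier traps $u$ between a subsolution and a supersolution of the homogeneous equation, and so $u$ is close to a solution with bounded gradient.

A stopping time argument then bounds $|\{|Du|>\lambda\}|$ by terms that can be absorbed, plus the measure of the cylinders where the above condition fails. On those we lose a factor $n^N$, where $n=R\lambda^{\gamma-1}$. Failure of the condition forces $n\le CK^q\lambda^{\gamma(q_0-q)}$, and this is how $q_0$ enters. Since $q_*$ is \emph{strictly} smaller than $q_0$, the contributions of all levels $\lambda$ can be summed even when $q=q_0$. The loss is real: a negative source on $B_1\times(0,n)$ produces a gradient of order one on a set of measure $n^{N+1}$. Our counterexamples are built mostly from this solution.

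Several tools are borrowed. Level set estimates by approximation are due to Caffarelli and Peral \cite{CP}, and we use the intrinsic version of Acerbi and Mingione \cite{AM}. Intrinsic cylinders for HJ equations appear in \cite{CSil,CPT}. Lemma \ref{harnack} is a variant of the barrier arguments of \cite{CDLP,CSil}. Lemma \ref{between} combines Lions' observation that a subsolution makes the Dirichlet problem solvable \cite{Lions} with a local Bernstein estimate of the kind found in \cite{SZ,AT,ChS}. Finally, $q_*$ is conjugate to the exponent $1+\gamma'/N$ in the Fokker-Planck estimates of Cirant and Tonon \cite{CT}, although duality is not used here.

\medskip
\textbf{Notations.}
\begin{itemize}
\item $\alpha_0=2-\gamma'=\frac{\gamma-2}{\gamma-1}$. We often use the identities
\begin{equation}\label{id}
\gamma q_*=1+(N+1)(\gamma-1),\qquad \gamma(q_0-q_*)=\gamma-2,\qquad \gamma'(q_0-q_*)=\alpha_0.
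\end{equation}
\item For $z=(x,t)$, we set $\Cc^\lambda_R(z)=B_R(x)\times(t-R\lambda^{1-\gamma},t+R\lambda^{1-\gamma})$, and $\Cc_R=\Cc_R^1(0)$. Parabolic cylinders are $Q_\rho(z)=B_\rho(x)\times(t-\rho^2,t+\rho^2)$.
\item $(g)_E$ is the mean of $g$ on $E$. The maximal operator $\Mc g(z)=\sup_{\rho>0}(|g|)_{Q_\rho(z)}$ is bounded on $L^p(\R^{N+1})$ for $p>1$.
\item A constant is \emph{universal} if it depends only on $N,\gamma,h_0,h_1$. The constants $C,c>0$ may change at each occurrence.
\end{itemize}

\section{Estimates at unit scale}\label{sec:osc}

In this section $w\in C^\infty(\overline{\Cc_{12}})$ solves
\begin{equation}\label{hjw}
\partial_t w-\sigma\Delta w+h|Dw|^\gamma=g,
\end{equation}
where $0<\sigma\le1$, $h$ and $g$ are continuous on $\overline{\Cc_{12}}$, and $h_0\le h\le h_1$. All the estimates are uniform in $\sigma$.

\begin{proposition}\label{core}
There is a universal $L\ge1$ with the following property. For every $\eta>0$ there is $\delta\in(0,1)$, depending on $\eta,N,\gamma,h_0,h_1$, such that if
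\begin{equation}\label{small}
\osc_{\Cc_{12}}h\le\delta,\qquad \iint_{\Cc_{12}\cap\{|g|\ge\delta\}}|g|^{q_*}\le\delta\sigma^N,
\end{equation}
and if either $\osc_{\Cc_4}w\le1$ or $(|Dw|^\gamma)_{\Cc_{12}}\le1$, then
\begin{gather}
|w(x,t)-w(y,s)|\le L\left(|x-y|+|t-s|^{1/2}\right)+\eta\qquad\text{in }\Cc_2,\label{almostlip}\\
|\Cc_1\cap\{|Dw|>2L\}|\le\eta.\label{density}
\end{gather}
\end{proposition}

Note that \eqref{small} becomes stronger as $\delta$ decreases, and that it implies $\|g\|_{L^1(\Cc_{12})}\le C\delta^{1/q_*}$. The proof needs three lemmas. The first one removes the right-hand side.

\begin{lemma}\label{barrier}
Let $\kappa,\mu,I>0$ and $0<\sigma\le1$. Let $g$ be continuous on a compact set $S\subset\R^{N+1}$, with $\iint_{\{|g|\ge\mu\}}|g|^{q_*}\le I\sigma^N$. Then there is $\phi\in C^\infty(\R^{N+1})$ such that
\[
\partial_t\phi-\sigma\Delta\phi-\kappa|D\phi|^\gamma\ge|g|-\mu\quad\text{on }S,\qquad 0\le\phi\le C(I+I^{1/q_*}),
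\]
where $C$ depends only on $N,\gamma,\kappa,\mu$.
\end{lemma}

\begin{proof}
For $k\ge1$, let $\mu_k=2^k\mu$ and $S_k=S\cap\{|g|\ge\mu_k/2\}$. These sets are compact, only finitely many are nonempty, and $\sum_k\mu_k^{q_*}|S_k|\le CI\sigma^N$. Choose $g_k\in C_c^\infty(\R^{N+1})$ with $0\le g_k\le\mu_k$ and $g_k=\mu_k$ on $S_k$, and take $g_k=0$ if $S_k$ is empty. If the supports are close enough to $S_k$, then
\begin{equation}\label{gk}
|g|\le\mu+\sum_kg_k\quad\text{on }S,\qquad \sum_k\mu_k^{q_*}|\supp g_k|\le CI\sigma^N.
\end{equation}
Let $\Gamma(x,t)=(4\pi\sigma t)^{-N/2}e^{-|x|^2/(4\sigma t)}$. For $\eps>0$ to be chosen, set
\[
\tau_k=\eps^2\sigma\mu_k^{-2/\gamma'},\qquad \Gamma_k=\Gamma\,\one_{\{0<t<\tau_k\}},\qquad J_k=\frac{|D\Gamma_k|}{2\|D\Gamma_k\|_{L^1}}.
\]
Norms and convolutions are taken in $\R^{N+1}$. We have $\|D\Gamma_k\|_{L^1}=c_N\sqrt{\tau_k/\sigma}=c_N\eps\mu_k^{-1/\gamma'}$. As $\|J_k\|_{L^1}=1/2$, the series $\tilde g_k=g_k+J_k*g_k+J_k*J_k*g_k+\cdots$ defines a smooth nonnegative function, whose derivatives are bounded and integrable, and
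\[
\tilde g_k=g_k+J_k*\tilde g_k,\qquad \|\tilde g_k\|_{L^s}\le2\|g_k\|_{L^s}\quad(1\le s\le\infty).
\]
We define $\phi=\sum_k(\psi_k+\omega_k)\ge0$, where
\[
\psi_k=\Gamma_k*\tilde g_k,\qquad \omega_k(t)=(4\pi\sigma\tau_k)^{-N/2}\int_{-\infty}^{t-\tau_k}\!\int_{\R^N}\tilde g_k\,dy\,ds.
\]
Since
\[
(\partial_t-\sigma\Delta)\psi_k(x,t)=\tilde g_k(x,t)-\int_{\R^N}\Gamma(x-y,\tau_k)\tilde g_k(y,t-\tau_k)\,dy\ge\tilde g_k(x,t)-\omega_k'(t),
\]
we get $(\partial_t-\sigma\Delta)\phi\ge\sum_kg_k+\sum_kJ_k*\tilde g_k$. On the other hand,
\[
|D\psi_k|\le2c_N\eps\mu_k^{-1/\gamma'}J_k*\tilde g_k\le2c_N\eps\mu_k^{1/\gamma},
\]
so that $\sum_{j\le k}|D\psi_j|\le C\eps\mu_k^{1/\gamma}$. By telescoping,
\[
|D\phi|^\gamma\le\gamma\sum_k|D\psi_k|\Big(\sum_{j\le k}|D\psi_j|\Big)^{\gamma-1}\le C\eps^\gamma\sum_kJ_k*\tilde g_k,
\]
with $C=C(N,\gamma)$. The choice $\kappa C\eps^\gamma=1$ gives the differential inequality.

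It remains to bound $\phi$. By \eqref{gk},
\[
\sum_k\omega_k\le C\sigma^{-N}\sum_k\mu_k^{1+N/\gamma'}|\supp g_k|\le CI.
\]
Next, $q_*'=1+\gamma'/N$ and $\gamma'<2$, hence
\[
\|\Gamma_k\|_{L^{q_*'}}^{q_*'}=C\int_0^{\tau_k}(\sigma t)^{-\gamma'/2}\,dt=C\sigma^{1-\gamma'}\mu_k^{-\alpha_0/\gamma'}.
\]
Together with $\|\tilde g_k\|_{L^{q_*}}\le C(I\sigma^N)^{1/q_*}$, this yields
$\psi_k\le C\sigma^{N/(N+\gamma')}\mu_k^{-\alpha_0/(\gamma'q_*')}I^{1/q_*}$. We conclude by summing a geometric series.
\end{proof}

The second lemma says that a low value of a subsolution spreads forward in time. No boundary information is needed.

\begin{lemma}\label{harnack}
Let $\kappa>0$, $0<\sigma\le1$ and $1\le\tau\le10$. If $v\in C^{2,1}(\overline{B_8}\times[0,\tau])$ satisfies $\partial_tv-\sigma\Delta v+\kappa|Dv|^\gamma\le0$, then
\[
v(x,\tau)\le v(0,0)+C\qquad\text{for all }x\in B_8,
\]
where $C$ depends only on $N,\gamma,\kappa$.
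\end{lemma}

\begin{proof}
Let $s=\alpha_0/2$, $b=1-s=\gamma'/2$, $\omega(x)=1-|x|^2/64$ and $\Theta=1-\omega^s$. Then $|D\Theta|=\frac s{32}|x|\omega^{s-1}$ and $\Delta\Theta\le C\omega^{s-2}$. Since $2-s<\gamma(1-s)$, for every $\eps>0$ we have in $B_8$
\[
c|x|^2\le\Theta\le C|D\Theta|^2,\qquad \Delta\Theta\le\eps|D\Theta|^\gamma+C_\eps.
\]
Set $\Psi=t^{-b}\Theta+At^{1-b}$. By Young's inequality and the identity $(1-b)\frac\gamma{\gamma-2}=b$, for $0<t\le10$,
\[
t^{-b-1}\Theta\le C|D\Psi|^2t^{b-1}\le\eps|D\Psi|^\gamma+C_\eps t^{-b},\qquad
\sigma\Delta\Psi\le C\eps|D\Psi|^\gamma+C_\eps t^{-b}.
\]
Taking $\eps$ small and then $A$ large, we obtain $\partial_t\Psi-\sigma\Delta\Psi+\kappa|D\Psi|^\gamma>0$.

Let $0<t_0<\tau$. By the strict inequality, the maximum of $v-\Psi$ on $\overline{B_8}\times[t_0,\tau]$ is not attained in $B_8\times(t_0,\tau]$. It is not attained where $|x|=8$, because there the outer normal derivative of $\Psi$ is $+\infty$. So it is attained at $t=t_0$, where
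\[
v-\Psi\le v(0,0)+C_v(|x|+t_0)-c|x|^2t_0^{-b}\le v(0,0)+C_v'(t_0+t_0^b),
\]
with $C_v,C_v'$ depending on $v$. Letting $t_0\to0$ gives $v\le v(0,0)+\Psi$.
\end{proof}

The third lemma provides the regular function to which $w$ will be compared.

\begin{lemma}\label{between}
Let $0<\sigma\le1$ and $\bar h\in[h_0,h_1]$. Let $\underline v,\overline v\in C^\infty(\overline{\Cc_4})$ be a subsolution and a supersolution of
\begin{equation}\label{hom}
\partial_tv-\sigma\Delta v+\bar h|Dv|^\gamma=0,
\end{equation}
with $-C_0\le\underline v\le\overline v\le C_0$. Then \eqref{hom} has a classical solution $v$ in $\Cc_4$ such that $\underline v\le v\le\overline v$ and
\[
|v(x,t)-v(y,s)|\le L\left(|x-y|+|t-s|^{1/2}\right)\qquad\text{in }\Cc_2,
\]
where $L\ge1$ depends only on $C_0,N,\gamma,h_0,h_1$.
\end{lemma}

\begin{proof}
For $P>0$, the function $H_P(\xi)=\bar h\min\{|\xi|,P\}^\gamma$ is bounded and Lipschitz. Hence the equation $\partial_tv-\sigma\Delta v+H_P(Dv)=0$ obeys the comparison principle. By the linear theory \cite[Chapter IV]{LSU} and Schauder's fixed point theorem, it has a solution $v\in C(\overline{\Cc_4})\cap C^{2,1}(\Cc_4)$ equal to $\underline v$ on the parabolic boundary. Fix $B$ with $2N\sigma B\ge\|\partial_t\underline v-\sigma\Delta\underline v\|_\infty$. Since $0\le H_P(\xi)\le\bar h|\xi|^\gamma$, comparison gives
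\[
\underline v\le v\le\underline v+B(16-|x|^2).
\]
Thus, for $e\in\R^N$, we have $|v(x+e,t)-v(x,t)|\le(\|D\underline v\|_\infty+8B)|e|$ on the parabolic boundary of $(B_4\cap(B_4-e))\times(-4,4)$, and then inside, again by comparison. If we take $P=\|D\underline v\|_\infty+8B+1$, then $v$ solves \eqref{hom}. As its gradient is bounded, we also get $v\le\overline v$.

We now prove a gradient bound that is independent of $\sigma$ and $P$. By interior Schauder estimates, $Dv\in C^{2,1}(\Cc_4)$. Let $W=|Dv|$ and $\Lc=\partial_t-\sigma\Delta+\gamma\bar hW^{\gamma-2}Dv\cdot D$. Then $\Lc v=(\gamma-1)\bar hW^\gamma$ and $\Lc(Dv)=0$, so $\Lc W\le0$ where $W>0$. Take $\chi\in C_c^\infty(\Cc_4)$ with $0\le\chi\le1$ and $\chi=1$ on $\Cc_3$, and consider a maximum point of $Z=\chi^2W-Av$ on $\overline{\Cc_4}$, where $A\ge1$.

Suppose that $\chi^2W>1$ at this point. Then the point is interior, $W>1$ and $1/\chi\le W^{1/2}$. From $DZ=0$ we get $\chi|DW|\le AW^{3/2}+CW$, and therefore
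\begin{align*}
0\le\Lc Z&\le W\Lc(\chi^2)-4\sigma\chi D\chi\cdot DW-A(\gamma-1)\bar hW^\gamma\\
&\le CW^\gamma+CAW^{3/2}-A(\gamma-1)h_0W^\gamma,
\end{align*}
with $C$ universal. For a large universal $A$, this bounds $W$ at the point. In either case $\max Z\le C+AC_0$, so $|Dv|\le L_1:=C+2AC_0$ in $\Cc_3$.

Finally, let $v_\rho$ be the mollification of $v$ in $x$ at scale $\rho\le1$. In $\Cc_2$ we have $|v-v_\rho|\le L_1\rho$ and $|\partial_tv_\rho|\le CL_1/\rho+h_1L_1^\gamma$. The choice $\rho=|t-s|^{1/2}/2$ gives the estimate in time.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
We may assume that $w(0,0)=0$. Let $\bar h=h(0,0)$ and $0<\eps<1$.

\textbf{1. Removing the right-hand side.} Fix $C_\eps$ such that $|\xi+\xi'|^\gamma\le(1+\eps)|\xi|^\gamma+C_\eps|\xi'|^\gamma$ for all $\xi,\xi'$. For $\delta\le\eps$, apply Lemma \ref{barrier} with $\kappa=C_\eps h_1$, $\mu=\eps$ and $I=\delta$. If $\delta$ is small in terms of $\eps$, then $\phi\le\eps$ and $(1+\eps)^{-1}\bar h\le h\le(1+\eps)\bar h$. The functions $w^\pm=w\pm(\phi+\eps(t+12))$ satisfy $|w^\pm-w|\le25\eps$ in $\Cc_{12}$, and
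\begin{equation}\label{wpm}
\begin{aligned}
\partial_tw^+-\sigma\Delta w^+&\ge-h|Dw|^\gamma+\kappa|D\phi|^\gamma\ge-(1+\eps)^{2}\bar h|Dw^+|^\gamma,\\
\partial_tw^--\sigma\Delta w^-&\le-h|Dw|^\gamma-\kappa|D\phi|^\gamma\le-(1+\eps)^{-2}\bar h|Dw^-|^\gamma.
\end{aligned}
\end{equation}

\textbf{2. A universal bound on $\osc_{\Cc_4}w$.} We only need to consider the case $(|Dw|^\gamma)_{\Cc_{12}}\le1$. Lemma \ref{harnack}, applied to translates of $w^-$ with coefficient $h_0/4$, gives
\[
w(y,5)-C\le w(x,t)\le w(y,-5)+C\qquad\text{for }(x,t)\in\Cc_4,\ y\in B_4.
\]
Fix a nonnegative $\zeta\in C_c^\infty(B_4)$ with integral one, and let $m(t)=\int w(y,t)\zeta(y)\,dy$. Then $\osc_{\Cc_4}w\le m(-5)-m(5)+2C$. By \eqref{hjw},
\[
|m(5)-m(-5)|\le C\iint_{\Cc_{12}}\left(|Dw|+|Dw|^\gamma+|g|\right)\le C.
\]

\textbf{3. Uniform approximation.} Let $c_\eps=(1+\eps)^{2/(\gamma-1)}$. By \eqref{wpm}, $c_\eps w^+$ is a supersolution and $c_\eps^{-1}w^-$ is a subsolution of \eqref{hom}. By Step 2, both differ from $w$ by at most $C'\eps$ in $\Cc_4$, with $C'$ universal. We apply Lemma \ref{between} to $\underline v=c_\eps^{-1}w^--C'\eps$ and $\overline v=c_\eps w^++C'\eps$. It gives a universal $L$ and a solution $v$ with $|w-v|\le2C'\eps$ in $\Cc_4$. For $\eps$ small, this proves \eqref{almostlip}.

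\textbf{4. Approximation of the gradient.} Suppose that \eqref{density} fails for some $\eta$ along a sequence $w_j,\sigma_j,h^{(j)},g_j$ with $\delta_j\to0$. Step 3 gives solutions $v_j$ of \eqref{hom}, with coefficients $\sigma_j,\bar h_j$, such that $w_j-v_j\to0$ uniformly. Along a subsequence, $\sigma_j\to\sigma\in[0,1]$, $\bar h_j\to\bar h$, and $v_j\to v$ uniformly in $\Cc_2$, where $|Dv|\le L$.

The limit solves \eqref{hom} in the sense of distributions. Indeed, $\partial_tv_j-\sigma_j\Delta v_j$ is bounded in $\Cc_2$. If $\sigma>0$, it follows that $Dv_j\to Dv$ locally uniformly. If $\sigma=0$, it follows that $v$ is Lipschitz in $(x,t)$. Being a viscosity solution by stability, $v$ then satisfies the equation almost everywhere.

Let now $\zeta\in C_c^\infty(\Cc_2)$ be nonnegative and equal to one on $\Cc_1$. As $g_j\to0$ in $L^1$,
\[
\iint h^{(j)}|Dw_j|^\gamma\zeta=\iint w_j(\partial_t\zeta+\sigma_j\Delta\zeta)+g_j\zeta\ \longrightarrow\ \iint v(\partial_t\zeta+\sigma\Delta\zeta)=\bar h\iint|Dv|^\gamma\zeta.
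\]
Since $h^{(j)}\to\bar h>0$ uniformly, the norm of $Dw_j$ in $L^\gamma(\zeta\,dx\,dt)$ tends to that of $Dv$. Moreover $Dw_j\rightharpoonup Dv$ in this space, because $w_j\to v$ uniformly. By uniform convexity, the convergence is strong. Hence $|\Cc_1\cap\{|Dw_j|>2L\}|\to0$, a contradiction.
\end{proof}

\section{H\"older regularity}\label{sec:hol}

We begin with two remarks that are also used for the Sobolev estimates. First, it suffices to prove Theorems \ref{maxreg} and \ref{below} for $u\in C^\infty(\overline Q)$, in which case $f$ is continuous. Indeed, the equation gives $Du\in L^{\gamma q}(Q)$. If $u_\eps$ is a space-time mollification of $u$, then $|u_\eps|\le M$ and $\partial_tu_\eps-\Delta u_\eps+h|Du_\eps|^\gamma\to f$ in $L^q_{\rm loc}(Q)$. We can thus apply the estimates to $u_\eps$ on a slightly smaller cylinder, and let $\eps\to0$.

Second, given $z=(x,t)$ and $\lambda,R>0$, the function
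\begin{equation}\label{scaling}
w(y,s)=\frac1{\lambda R}\,u(x+Ry,\,t+R\lambda^{1-\gamma}s)
\end{equation}
solves \eqref{hjw} with $\sigma=\lambda^{1-\gamma}/R$. At corresponding points, $Dw=Du/\lambda$ and $g=f/\lambda^\gamma$. For $E\subset Q$, let
\[
\nu_\lambda(E)=\iint_{E\cap\{|f|\ge\delta\lambda^\gamma\}}|f|^{q_*}.
\]
By \eqref{id}, the condition $\sigma\le1$ and the second condition in \eqref{small} read
\begin{equation}\label{scaled}
R\ge\lambda^{1-\gamma},\qquad \nu_\lambda\big(\Cc^\lambda_{12R}(z)\big)\le\delta\lambda R.
\end{equation}
Note also that, for $q\ge q_*$,
\begin{equation}\label{cheb}
\nu_\lambda(Q)\le(\delta\lambda^\gamma)^{q_*-q}K^q.
\end{equation}

\begin{proof}[Proof of Theorem \ref{below}(ii)]
The exponents satisfy
\[
\frac1{1-\alpha}=1+\gamma(q-q_*),\qquad \frac\alpha\beta=1+(1-\alpha)(\gamma-1)\ge2,
\]
where the inequality is equivalent to $q\le q_0$. Fix $\theta\in(0,1)$ with $12L\theta\le\theta^\alpha$, and let $\delta$ be given by Proposition \ref{core} for $\eta=\theta$. Choose $R_0\le1$ such that, for every $z\in Q'$, the cylinder $\Cc^1_{12R_0}(z)$ is contained in $Q$ and $h$ oscillates by at most $\delta$ on it. Let $H\ge1$ satisfy
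\[
HR_0^\alpha\ge2M,\qquad H^{1/(1-\alpha)}\ge\delta^{q_*-q-1}K^q,
\]
and set $R_k=\theta^kR_0$ and $\lambda_k=HR_k^{\alpha-1}\ge1$. Then $R_k\lambda_k^{1-\gamma}=H^{1-\gamma}R_k^{\alpha/\beta}\le R_k^2$ and $R_k\lambda_k^{1+\gamma(q-q_*)}=H^{1/(1-\alpha)}$. By \eqref{cheb}, each pair $(\lambda_k,R_k)$ satisfies \eqref{scaled}.

We claim that the oscillation of $u$ on $\Cc^{\lambda_k}_{4R_k}(z)$ is at most $\lambda_kR_k=HR_k^\alpha$, for all $z\in Q'$ and $k\ge0$. This is true for $k=0$. If it holds for $k$, then Proposition \ref{core} applies to \eqref{scaling} with $(\lambda,R)=(\lambda_k,R_k)$. In the new variables the next cylinder is contained in $B_{4\theta}\times(-4\theta^2,4\theta^2)$, where \eqref{almostlip} gives $\osc w\le12L\theta\le\theta^\alpha$. This proves the claim. Since the $k$-th cylinder has radius $4R_k$ and height $8H^{1-\gamma}R_k^{\alpha/\beta}$, the H\"older estimate follows.
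\end{proof}

\section{A level set estimate}\label{sec:level}

Let $q\ge q_*$, and let $u\in C^\infty(\overline Q)$ satisfy \eqref{hj} and \eqref{MK}. We write $G=|Du|^\gamma$, $F=\partial_tu-\Delta u=f-hG$, and, for $\lambda\ge1$,
\[
n(\lambda)=\begin{cases}1+K^{q\vartheta}M^{1-\vartheta}&\text{if }q\ge q_0,\\ (1+K^q)\lambda^{\gamma(q_0-q)}&\text{if }q<q_0.\end{cases}
\]
Suppose that $R\ge\lambda^{1-\gamma}$ and $\Cc^\lambda_{2R}(z)\subset Q$. There is a cutoff $\zeta$ between $\Cc^\lambda_R(z)$ and $\Cc^\lambda_{2R}(z)$ with $|\partial_t\zeta|+|\Delta\zeta|\le C\lambda^{\gamma-1}/R$. Testing \eqref{hj} with it, we find a universal $C_1\ge1$ such that
\begin{equation}\label{cacc}
(G)_{\Cc^\lambda_R(z)}\le C_1\left(\frac{M\lambda^{\gamma-1}}R+(|f|)_{\Cc^\lambda_{2R}(z)}\right).
\end{equation}

\begin{proposition}\label{level}
Let $0<\eta<1$, and let $\delta\le1/(4C_1)$ be as in Proposition \ref{core}. Let $E\subset E'\subset Q$ be open sets and $0<d\le1$. Assume that $\Cc^1_{120d}(z)\subset E'$ for all $z\in E$, and that $\osc_{E'}h\le\delta$. Then, for $\lambda\ge\lambda_0:=2C_1(1+M)/d$,
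\begin{multline}\label{goodlambda}
|E\cap\{|Du|>\Lambda\lambda\}|\le\frac{C\eta}{\lambda^\gamma}\iint_{E'\cap\{G\ge\lambda^\gamma/2\}}G
+\big|\{\eta\,\Mc(F\one_{E'})>\lambda^\gamma\}\big|\\
+C_\delta\,n(\lambda)^N\lambda^{-\gamma q_*}\nu_\lambda(Q).
\end{multline}
Here $\Lambda$ and $C$ are universal, while $C_\delta$ depends also on $\delta$ and $q$.
\end{proposition}

\begin{proof}
Let $\Lambda=C_2(15L+1)$, with $C_2\ge1$ as in Lemma \ref{pointwise}. Fix $\lambda\ge\lambda_0$, and set $r=\lambda^{1-\gamma}\le1/\lambda\le d$. The cylinders $\Cc^\lambda_R(z)$ are the balls of the metric $\max\{|x-y|,\lambda^{\gamma-1}|t-s|\}$, so Vitali's covering lemma applies to them. They are contained in $E'$ if $z\in E$ and $R\le120d$. We sort the points $z\in E$ with $|Du(z)|>\Lambda\lambda$ into four classes, each taken among the points not yet considered.

\smallskip
\textbf{1. Points where the mean of $f$ is large.} These are the points such that $(|f|)_{\Cc^\lambda_{2R}(z)}\ge\lambda^\gamma/(2C_1)$ for some $R\in[r,60d]$. Since $\delta\le1/(4C_1)$, Jensen's inequality gives $|\Cc^\lambda_{2R}(z)|\le C\lambda^{-\gamma q_*}\nu_\lambda(\Cc^\lambda_{2R}(z))$. By Vitali's lemma, this class is covered by a set of measure at most $C\lambda^{-\gamma q_*}\nu_\lambda(Q)$.

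For any other point, let $R_z$ be the largest $R\in[r,60d]$ such that $(G)_{\Cc_R^\lambda(z)}\ge\lambda^\gamma$, and let $R_z=r$ if there is none. By \eqref{cacc},
\begin{equation}\label{Rz}
R_z=r\qquad\text{or}\qquad R_z\le2C_1M/\lambda.
\end{equation}
In both cases $R_z\le d$, and therefore, by maximality,
\begin{equation}\label{light}
(G)_{\Cc^\lambda_{60R_z}(z)}<\lambda^\gamma.
\end{equation}

\textbf{2. Points where $f$ is not negligible.} These are the points with $\nu_\lambda(\Cc^\lambda_{60R_z}(z))>5\delta\lambda R_z$. Let $n_z=R_z/r$, so that $\lambda R_z=\lambda^{2-\gamma}n_z$. From \eqref{cheb} and \eqref{id},
\[
n_z\le C_\delta K^q\lambda^{\gamma(q_0-q)}.
\]
By \eqref{Rz}, we also have either $n_z=1$ or $n_z\le2C_1M\lambda^{\gamma(q_0-q_*)}$. If $q\ge q_0$, we take the geometric mean of the two upper bounds with weights $\vartheta$ and $1-\vartheta$, and the powers of $\lambda$ cancel. So $n_z\le C_\delta n(\lambda)$ in all cases. Using \eqref{id} again,
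\[
|\Cc^\lambda_{60R_z}(z)|=Cn_z^N\lambda^{-\gamma q_*}\,\lambda R_z\le C_\delta\,n(\lambda)^N\lambda^{-\gamma q_*}\nu_\lambda\big(\Cc^\lambda_{60R_z}(z)\big).
\]
By Vitali's lemma, this class is accounted for by the last term of \eqref{goodlambda}.

At all the remaining points, \eqref{scaled} holds with $R=5R_z$. In view of \eqref{light}, Proposition \ref{core} applies to the corresponding function \eqref{scaling}.

\smallskip
\textbf{3. Points with $R_z>r$.} Here the mean of $G$ on $\Cc^\lambda_{R_z}(z)$ is at least $\lambda^\gamma$. Since $\Lambda\ge2L$, \eqref{density} gives
\[
|\Cc^\lambda_{5R_z}(z)\cap\{|Du|>\Lambda\lambda\}|\le C\eta|\Cc^\lambda_{R_z}(z)|\le\frac{2C\eta}{\lambda^\gamma}\iint_{\Cc^\lambda_{R_z}(z)\cap\{G\ge\lambda^\gamma/2\}}G.
\]
Select disjoint cylinders $\Cc^\lambda_{R_z}(z)$ such that the $\Cc^\lambda_{5R_z}(z)$ cover this class. Summing over them, we obtain the first term of \eqref{goodlambda}.

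\smallskip
\textbf{4. Points with $R_z=r$.} The cylinder $Q_{\eta r}(z)$ corresponds to $B_{\eta/5}\times(-\eta^2/5,\eta^2/5)$ under \eqref{scaling}. There $\osc w\le3L\eta$ by \eqref{almostlip}, that is, $\osc_{Q_{\eta r}(z)}u\le15L\lambda\eta r$. Lemma \ref{pointwise} yields
\[
\Lambda\lambda<|Du(z)|\le C_2\big(15L\lambda+\eta\lambda^{1-\gamma}\Mc(F\one_{E'})(z)\big).
\]
Hence $\eta\,\Mc(F\one_{E'})(z)>\lambda^\gamma$, and the proof is complete.
\end{proof}

\section{Counterexamples}\label{sec:ex}

In this section we prove Theorem \ref{sharp}. We take $h\equiv1$ and, after a translation, $(0,0)\in Q'$.

For $f\in C_c^\infty(\R^{N+1})$, equation \eqref{hj} has a classical solution on $\R^{N+1}$ which vanishes until $f$ starts to act, and which satisfies
\begin{equation}\label{cauchy}
|u|\le\int_\R\|f(\cdot,t)\|_\infty\,dt,\qquad |Du|\le\int_\R\|Df(\cdot,t)\|_\infty\,dt.
\end{equation}
Indeed, these bounds hold by comparison for the truncated Hamiltonians $H_P$ of Lemma \ref{between}, and one takes $P$ large. Such a solution can be compared with classical sub- and supersolutions having bounded gradient. If $\zeta\in C_c^\infty(\R^N)$ is nonnegative, $u(\cdot,t_1)=0$, and $u(\cdot,t_2)\le-m$ on $\supp\zeta$, then the equation gives
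\begin{equation}\label{mass}
\int_{t_1}^{t_2}\!\!\int|Du|^\gamma\zeta\ge m\int\zeta-(t_2-t_1)\|u\|_\infty\int|\Delta\zeta|-\iint|f|\zeta.
\end{equation}

\begin{lemma}\label{block}
There are $\rho_0,n_0,C,c$, depending only on $N,\gamma$, such that for every $n\ge n_0$ there is a solution $U_n$ as above with the following properties. Its right-hand side $f_n$ is supported in $B_{\rho_0+1}\times(-1,n+1)$, we have $-(N+1)\le f_n\le0$ and $-Cn\le U_n\le0$, and
\begin{gather}
U_n(x,n)\le-\frac n4\quad\text{if }|x|\le\frac n8,\qquad U_n(x,t)\ge-1\quad\text{if }|x|\ge Cn,\ t\le n,\label{shape}\\
\iint_{B_n\times(-1,n)}|DU_n|^\gamma\ge cn^{N+1}.\label{energy}
\end{gather}
\end{lemma}

\begin{proof}
Let $\langle x\rangle=\sqrt{1+|x|^2}$ and $\psi=\langle x\rangle-t/2$. Then
\[
\partial_t\psi-\Delta\psi+|D\psi|^\gamma\ge-\frac12-\frac N{\langle x\rangle}+\frac{|x|^\gamma}{\langle x\rangle^\gamma}.
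\]
The right-hand side is at least $-(N+1)$, and it is nonnegative outside some ball $B_{\rho_0}$. For $n\ge8$, take $f_n$ as in the statement and equal to $-(N+1)$ on $B_{\rho_0}\times[0,n]$. Then $-Cn\le U_n\le0$, and $U_n\le\psi$ for $0\le t\le n$. This gives the first bound in \eqref{shape}.

For a unit vector $e$, let $y=(2N+4)(t+1)+\rho_0+1-x\cdot e$, $\varphi=-\log(1+\exp y)$ and $\varsigma=\exp y/(1+\exp y)$. Since $\varsigma\ge1/2$ on the support of $f_n$,
\[
\partial_t\varphi-\Delta\varphi+|D\varphi|^\gamma=-(2N+4)\varsigma+\varsigma(1-\varsigma)+\varsigma^\gamma\le-2(N+1)\varsigma\le f_n.
\]
So $U_n\ge\varphi$, which gives the second bound. Finally, we use \eqref{mass} with a cutoff between $B_{n/16}$ and $B_{n/8}$. The integral in \eqref{energy} is then at least $cn^{N+1}-Cn^N-Cn$.
\end{proof}

The function $u_{r,n}(x,t)=r^{\alpha_0}U_n(x/r,t/r^2)$ solves \eqref{hj} with $f_{r,n}(x,t)=r^{-\gamma'}f_n(x/r,t/r^2)$. If $n\ge n_0$ and $rn$ is small, Lemma \ref{block} and H\"older's inequality give
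\begin{equation}\label{norms}
\|u_{r,n}\|_\infty\le Cr^{\alpha_0}n,\qquad \|f_{r,n}\|_{L^q}^q\le Cr^{\gamma'(q_0-q)}n,\qquad
\iint_{Q'}|Du_{r,n}|^{\gamma p}\ge cr^{\gamma'(q_0-p)}n^{N+1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
\textbf{1. The range $q\ge q_0$.} Choose $r^{\alpha_0}=(M/K^q)^\vartheta$ and $n=c_0K^{q\vartheta}M^{1-\vartheta}$. By \eqref{id}, $r^{\alpha_0}n=c_0M$ and $r^{\gamma'(q_0-q)}n=c_0K^q$. Moreover $n\to\infty$ and $rn\to0$ as $K\to\infty$. For $c_0$ small, \eqref{norms} gives \eqref{MK} and $\iint_{Q'}|Du_{r,n}|^{\gamma q}\ge cK^qn^N$, which is (ii).

For (i), take a nonzero $\psi\in C_c^\infty(\R^{N+1})$ and $u=r^{2-(N+2)/q}\psi(x/r,t/r^2)$. As $r\to0$, both $\|u\|_\infty$ and $\Nc_q(u;Q)$ stay bounded, hence so does $\|f\|_{L^q}$. However, $\|\partial_tu\|_{L^p(Q')}\to\infty$ for $p>q$.

\smallskip
\textbf{2. The range $q_*\le q\le q_0$.} Let $s=\gamma'(q_0-q)\in[0,\alpha_0]$, $n=n_0r^{-s}$ and $r\to0$. The first two quantities in \eqref{norms} are bounded, and the third is at least $cr^{\gamma'(p(q)-p)}$. This proves (i) for $p>p(q)$.

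By \eqref{shape}, $u_{r,n}$ varies by at least $cr^{\alpha_0-s}$ over a distance $Cr^{1-s}$ at a fixed time, and also over a time $Cr^{2-s}$ at $x=0$. Since $\frac{\alpha_0-s}{1-s}=\alpha$ and $\frac{\alpha_0-s}{2-s}=\beta$, these exponents are optimal. If $q=q_*$, then $s=\alpha_0$ and the family is not equicontinuous. This proves (iii).

\smallskip
\textbf{3. Spreading of a narrow well.} For the remaining cases of (i) we take $n=r^{-\alpha_0}$, and write $u_r,f_r$ for $u_{r,n},f_{r,n}$. Then
\[
|u_r|\le C,\qquad \|f_r\|_{L^q}^q\le Cr^{\gamma'(q_*-q)},\qquad u_r(\cdot,-r^2)=0,\qquad u_r(0,r^{\gamma'})\le-\frac14.
\]
Rescale $u_r$ by \eqref{scaling} around $(0,r^{\gamma'})$, with $\lambda=\eps/R$. Here $\eps$ is a fixed constant, so small that $\eps$ times the constant of Lemma \ref{harnack} (for $\kappa=1$) is at most $1/8$. We have $\sigma=\eps^{1-\gamma}R^{\gamma-2}\le1$ for $R$ below some small $R_1$. As $f_r\le0$, that lemma gives
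\begin{equation}\label{spread}
u_r(\cdot,T_R)\le-\frac18\quad\text{in }B_R,\qquad T_R=r^{\gamma'}+\eps^{1-\gamma}R^\gamma.
\end{equation}
If $r\le R^{\gamma-1}$, the interval $I_R=(-r^2,T_R)$ has length at most $CR^\gamma$.

\smallskip
\textbf{4. The case $q=q_*$, $p=1+N/\gamma$.} Let $r^{1/(\gamma-1)}\le R\le R_1$ and $A_R=B_R\setminus B_{R/2}$. For $r$ small, $f_r$ vanishes on $A_R\times\R$. By \eqref{mass} and \eqref{spread}, after decreasing $R_1$,
\[
\iint_{A_R\times I_R}|Du_r|^\gamma\ge cR^N-CR^{N+\gamma-2}\ge\frac c2R^N.
\]
H\"older's inequality then gives $\iint_{A_R\times I_R}|Du_r|^{\gamma p}\ge cR^{N+\gamma-\gamma p}=c$. Summing over dyadic $R$, we find $\iint_{Q'}|Du_r|^{\gamma p}\ge c|\log r|$ for small $r$.

\smallskip
\textbf{5. The case $q<q_*$.} Fix a ball $B$ with $\overline B\times\{0\}\subset Q'$. For $R$ small, cover $B$ by finitely many balls $B_R(y_i)$ with distinct centers, and let $u$ be the solution for $f(x,t)=\sum_if_r(x-y_i,t)$. We take $r\le R^{\gamma-1}$ so small that the summands have disjoint supports and $\|f\|_{L^1}+\|f\|_{L^q}\le R$. Then $|u|\le C$ by \eqref{cauchy}. By comparison, $u$ lies below each $u_r(\cdot-y_i,\cdot)$, so $u(\cdot,T_R)\le-1/8$ in $B$. Now \eqref{mass} gives $\iint_{B\times I_R}|Du|^\gamma\ge c$, and hence $\iint_{Q'}|Du|^{\gamma p}\ge cR^{-\gamma(p-1)}$. This diverges as $R\to0$, for every $p>1$.
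\end{proof}

\section{Proof of the Sobolev estimates and final remarks}\label{sec:max}

\begin{proof}[Proof of Theorems \ref{maxreg} and \ref{below}(i)]
Let $p=q$ if $q\ge q_0$, and let $p$ be as in Theorem \ref{below}(i) otherwise. As explained in Section \ref{sec:hol}, we may assume that $u$ is smooth. Set
\[
Y=\begin{cases}K^q\,(1+K^{q\vartheta}M^{1-\vartheta})^N&\text{if }q\ge q_0,\\ (1+K^q)^{N+1}&\text{if }q<q_0.\end{cases}
\]
We first observe that
\begin{equation}\label{tail}
\int_1^\infty\lambda^{\gamma(p-q_*)-1}n(\lambda)^N\nu_\lambda(Q)\,d\lambda\le C_\delta Y.
\end{equation}
If $q>q_*$, the power of $\lambda$ in front of $\nu_\lambda(Q)$ is $\gamma(q-q_*)-1$, and by Fubini's theorem $\int_0^\infty\lambda^{\gamma(q-q_*)-1}\nu_\lambda(Q)\,d\lambda=C_\delta\|f\|_{L^q(Q)}^q$. If $q=q_*$, that power is smaller than $-1$, and $\nu_\lambda(Q)\le K^q$. This proves \eqref{tail}.

Let $\eta$ and $\delta$ be as in Proposition \ref{level}, and fix $Q'\Subset Q''\Subset Q$. Choose $R_0\le1$ such that, for all $z_0\in Q''$, the cylinder $\Cc^1_{2R_0}(z_0)$ is contained in $Q$ and $h$ oscillates by at most $\delta$ on it. Let $\Phi(\rho)=\iint_{\Cc^1_\rho(z_0)}G^p$. For $R_0\le\rho<\rho'\le2R_0$, we apply Proposition \ref{level} with $E=\Cc^1_\rho(z_0)$, $E'=\Cc^1_{\rho'}(z_0)$ and $d=(\rho'-\rho)/120$. We have
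\[
\Phi(\rho)=\gamma p\Lambda^{\gamma p}\int_0^\infty\lambda^{\gamma p-1}|E\cap\{|Du|>\Lambda\lambda\}|\,d\lambda.
\]
We bound the measure by $|E|$ for $\lambda<\lambda_0$, and by \eqref{goodlambda} for $\lambda\ge\lambda_0$. Since $p>1$, Fubini's theorem, the maximal inequality and \eqref{tail} give
\[
\Phi(\rho)\le C\lambda_0^{\gamma p}+C\eta\,\Phi(\rho')+C\eta^p\iint_{E'}|F|^p+C_\delta Y,
\]
where $C$ is independent of $\eta$, $\delta$ and $R_0$. Recall that $|F|\le h_1G+|f|$, and note that $\|f\|^p_{L^p(E')}\le CY$. We can therefore fix $\eta$, and with it $\delta$ and $R_0$, so that
\[
\Phi(\rho)\le\frac12\Phi(\rho')+\frac{C(1+M)^{\gamma p}}{(\rho'-\rho)^{\gamma p}}+CY.
\]
By Lemma \ref{iteration} and a finite covering, $\|G\|_{L^p(Q'')}\le C(1+M^\gamma+Y^{1/p})$. The interior estimate for the heat equation \cite[Theorem 7.22]{Lieberman},
\[
\|\partial_tu\|_{L^p(Q')}+\|D^2u\|_{L^p(Q')}\le C\left(\|F\|_{L^p(Q'')}+\|u\|_{L^p(Q'')}\right),
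\]
gives the same bound for $\Nc_p(u;Q')$. Both theorems follow.
\end{proof}

\begin{remark}[$L^\infty$ bounds]\label{linfty}
If $u\in C^{2,1}(\overline Q)$ solves \eqref{hj}, and $\partial_pQ$ is the parabolic boundary, then
\[
\|u\|_{L^\infty(Q)}\le\max_{\partial_pQ}|u|+C\left(1+T+\|f\|_{L^{q_*}(Q)}^{q_*}\right).
\]
To see this, apply Lemma \ref{barrier} to $f$, with $\sigma=\mu=1$ and $\kappa=h_1$. Outside $\partial_pQ$, the function $u-\phi-2t$ cannot attain its maximum, and $u+\phi+2t$ cannot attain its minimum. No such bound holds for $q<q_*$. Indeed, take $n=r^{-s}$ with $\alpha_0<s<\min\{1,\gamma'(q_0-q)\}$, and consider $u_{r,n}$ on $B_1\times(r^2n-1,r^2n)$. By \eqref{shape} and \eqref{norms}, its values on the parabolic boundary and $\|f_{r,n}\|_{L^q}$ tend to zero with $r$, while $u_{r,n}(0,r^2n)\to-\infty$.
\end{remark}

\begin{remark}[Dependence on $M$ and on $h$]\label{needed}
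For $h\equiv1$ and $f=0$, the solutions $\xi\cdot x-|\xi|^\gamma t$ show that $M$ cannot be removed from \eqref{main}.

Nor can the constant depend on $h$ through $h_0,h_1$ alone, as is suggested by the first-order examples in \cite{CC}. Given $p>1+1/\gamma$, for instance $p\ge q_0$, take $a>1$ so large that $b=1+\gamma(a-1)$ satisfies $b>2a+1$ and $(b-1)(p-1)>a+1$. For $\omega>0$, consider the $C^2$ function
\[
S(v,y)=|v|^{b-1}v+|y|^{\frac ba-1}y+\eps\left(v|y|^{\frac{b-1}a}+y|v|^{b-a}\right)+\omega^{b-1}v+\omega^{b-a}y,
\]
and let $\varrho=|v|+|y|^{1/a}+\omega$. For a fixed small $\eps$, Young's inequality shows that $S_v\approx\varrho^{b-1}$ and $S_y\approx\varrho^{b-a}$, where $\approx$ denotes two-sided bounds that are uniform in $\omega$. Also, $|\partial_v^i\partial_y^jS|\le C\varrho^{b-i-aj}$ for $i+j=2$. Define $u$ by $S(u(x,t),x_1)=-t$. Implicit differentiation gives
\[
-\partial_tu\approx\varrho^{1-b}\approx|Du|^\gamma,\qquad |\Delta u|\le C\varrho^{1-2a}.
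\]
Since $b>2a$, for small $\omega$ and on a fixed small cylinder around the origin, $u$ is uniformly bounded and solves \eqref{hj} with $f=0$ and the continuous coefficient $h=(\Delta u-\partial_tu)/|Du|^\gamma\approx1$. Yet, on any neighborhood of the origin,
\[
\iint|Du|^{\gamma p}\,dx_1\,dt\approx\iint\varrho^{-(b-1)(p-1)}\,dv\,dy\longrightarrow\infty\qquad\text{as }\omega\to0,
\]
because the set $\{|v|+|y|^{1/a}<s\}$ has area $cs^{a+1}$.
\end{remark}

\appendix
\section{Auxiliary estimates}\label{app}

\begin{lemma}\label{pointwise}
There is $C_2=C_2(N)\ge1$ such that, if $u$ is smooth on $\overline{Q_\rho(z)}$ and $F=\partial_tu-\Delta u$, then
\[
|Du(z)|\le C_2\Big(\rho^{-1}\osc_{Q_\rho(z)}u+\rho\,\Mc(F\one_{Q_\rho(z)})(z)\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $z=0$, $\rho=1$ and $u(0)=0$. Let $\zeta\in C_c^\infty(Q_1(0))$ be equal to one on $Q_{1/2}(0)$. Then $\zeta u$ is the convolution of the heat kernel with
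\[
\zeta F+u(\partial_t\zeta+\Delta\zeta)-2\divv(uD\zeta).
\]
The last two terms are supported away from the origin, so they contribute at most $C\sup|u|$ to $|Du(0)|$. The gradient of the kernel is bounded by $C(|x|+|t|^{1/2})^{-N-1}$. Hence the first term contributes at most $C\sum_{k\ge0}2^{-k}(|F|)_{Q_{2^{-k}}(0)}$.
\end{proof}

\begin{lemma}[{\cite[Lemma 6.1]{Giusti}}]\label{iteration}
Let $\Phi\ge0$ be bounded on $[R_0,2R_0]$, and let $X,Y\ge0$ and $m>0$. If $\Phi(\rho)\le\frac12\Phi(\rho')+X(\rho'-\rho)^{-m}+Y$ whenever $R_0\le\rho<\rho'\le2R_0$, then $\Phi(R_0)\le C(m)(XR_0^{-m}+Y)$.
\end{lemma}

\small
\begin{thebibliography}{99}

\bibitem{AM} E.~Acerbi and G.~Mingione. Gradient estimates for a class of parabolic systems. {\em Duke Math. J.}, 136:285--320, 2007.

\bibitem{AT} S.~N. Armstrong and H.~V. Tran. Viscosity solutions of general viscous Hamilton-Jacobi equations. {\em Math. Ann.}, 361:647--687, 2015.

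\bibitem{CP} L.~A. Caffarelli and I.~Peral. On $W^{1,p}$ estimates for elliptic equations in divergence form. {\em Comm. Pure Appl. Math.}, 51:1--21, 1998.

\bibitem{CC} P.~Cannarsa and P.~Cardaliaguet. H\"older estimates in space-time for viscosity solutions of Hamilton-Jacobi equations. {\em Comm. Pure Appl. Math.}, 63:590--629, 2010.

\bibitem{CDLP} I.~Capuzzo Dolcetta, F.~Leoni, and A.~Porretta. H\"older estimates for degenerate elliptic equations with coercive Hamiltonians. {\em Trans. Amer. Math. Soc.}, 362:4511--4536, 2010.

\bibitem{CPT} P.~Cardaliaguet, A.~Porretta, and D.~Tonon. Sobolev regularity for the first order Hamilton-Jacobi equation. {\em Calc. Var. Partial Differential Equations}, 54:3037--3065, 2015.

\bibitem{CSil} P.~Cardaliaguet and L.~Silvestre. H\"older continuity to Hamilton-Jacobi equations with superquadratic growth in the gradient and unbounded right-hand side. {\em Comm. Partial Differential Equations}, 37:1668--1688, 2012.

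\bibitem{ChS} L.~D. Chabi and P.~Souplet. Classification of entire and ancient solutions of the diffusive Hamilton-Jacobi equation. arXiv:2507.12214, 2025.

\bibitem{C} M.~Cirant. On the improvement of H\"older seminorms in superquadratic Hamilton-Jacobi equations. arXiv:2208.00082, 2022.

\bibitem{CGpar} M.~Cirant and A.~Goffi. Maximal $L^q$-regularity for parabolic Hamilton-Jacobi equations and applications to mean field games. {\em Ann. PDE}, 7:Paper No.~19, 2021.

\bibitem{CG4} M.~Cirant and A.~Goffi. On the problem of maximal $L^q$-regularity for viscous Hamilton-Jacobi equations. {\em Arch. Ration. Mech. Anal.}, 240:1521--1534, 2021.

\bibitem{CT} M.~Cirant and D.~Tonon. Time-dependent focusing mean-field games: the sub-critical case. {\em J. Dynam. Differential Equations}, 31:49--79, 2019.

\bibitem{CV} M.~Cirant and G.~Verzini. Local H\"older and maximal regularity of solutions of elliptic equations with superquadratic gradient terms. arXiv:2203.06092, 2022.

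\bibitem{Giusti} E.~Giusti. {\em Direct methods in the calculus of variations}. World Scientific, 2003.

\bibitem{Kong} F.~Kong. Endpoint maximal regularity for superquadratic Hamilton-Jacobi equations and applications to ergodic mean-field games systems. arXiv:2608.25066, 2026.

\bibitem{KZ} F.~Kong and X.~Zeng. Maximal regularity and existence for superquadratic parabolic Hamilton-Jacobi equations: the endpoint case. arXiv:2609.33798, 2026.

\bibitem{LSU} O.~A. Ladyzenskaja, V.~A. Solonnikov, and N.~N. Ural'tseva. {\em Linear and quasilinear equations of parabolic type}. American Mathematical Society, 1968.

\bibitem{Lieberman} G.~M. Lieberman. {\em Second order parabolic differential equations}. World Scientific, 1996.

\bibitem{Lions} P.-L. Lions. R\'esolution de probl\`emes elliptiques quasilin\'eaires. {\em Arch. Ration. Mech. Anal.}, 74:335--353, 1980.

\bibitem{SZ} P.~Souplet and Q.~S. Zhang. Global solutions of inhomogeneous Hamilton-Jacobi equations. {\em J. Anal. Math.}, 99:355--396, 2006.

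\bibitem{SV} L.~F. Stokols and A.~F. Vasseur. De Giorgi techniques applied to Hamilton-Jacobi equations with unbounded right-hand side. {\em Commun. Math. Sci.}, 16:1465--1487, 2018.

\end{thebibliography}

\end{document}
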